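\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathfrak{U}}
\DeclareMathOperator{\Pol}{Pol}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\remark}{\medskip\noindent{\em Remark:}\ }

\begin{document}

\title{Differentiability of quantum moment maps\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hamachi's theorem that every quantum moment map is
differentiable, with its term in $\lambda^j$ of order at most $2j$ when the
star product is of Fedosov type. The proof consists of Taylor's formula for
polynomials and a count of derivatives. The same argument shows that the
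extension to smooth functions is unique among all algebra homomorphisms, and
lowers the bound $2j$ to the optimal value $\lfloor 3j/2\rfloor$.
\end{abstract}

\section{Introduction}

In deformation quantization \cite{BFFLS}, the observables on a phase space $M$
are multiplied by a star product, a formal series of bidifferential operators.
When a Lie group $G$ acts on $M$ and preserves this product, the role of the
moment map $J:M\to\g^*$ is taken over by a quantum moment map $\Phi_*$, a
notion due to Xu \cite{Xu}.

The classical map $J$ pulls back every smooth function on $\g^*$, whereas
$\Phi_*$ is given only on polynomials. Hamachi \cite{Hamachi} proved that
$\Phi_*$ is nevertheless a series of differential operators along $J$, and so
extends to smooth functions. He applied this to classify invariant star
products on regular coadjoint orbits of compact semisimple groups. His proof
constructs star exponentials in the Weyl bundle, establishes their convergence
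and their form, and represents $\Phi_*$ by an oscillatory integral. This
settles the case of Fedosov products. The general case is reduced to it by the
classification of invariant star products in \cite{BBG}.

In this article we obtain the theorem from the formula
\begin{align}\label{eq:intro}
\Phi_*(u)(x)=\sum_I\frac{1}{I!}\,(\partial^Iu)(J(x))\;
\Phi_*\bigl((X-J(x))^I\bigr)(x),
\end{align}
where $X=(X_1,\dots,X_n)$ are linear coordinates on $\g^*$. For a polynomial
$u$, this is just $\Phi_*$ applied to the Taylor expansion of $u$ at $J(x)$.
All that has to be shown is that only boundedly many $I$ contribute to each
power of $\lambda$. Now $\Phi_*((X-J(x))^I)$ is a combination of star products
of $|I|$ factors whose classical parts vanish at $x$. At a fixed order in
$\lambda$ there are only boundedly many derivatives to remove these zeros, and
the theorem follows. No exponential, integral or convergence argument occurs.
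An arbitrary star product is treated directly, so no classification theorem or
invariant connection is needed.

The idea of expanding at the value of the symbol comes from semiclassical
analysis. For a function of one operator, the analogue of \eqref{eq:intro} is
due to Charles \cite{Charles}. Gracia-Saz \cite[\S4.2]{GS} derives it for the
Moyal product from a vanishing estimate of the same kind as our
Lemma~\ref{lem:vanish}, and in \cite[\S5]{GS} he discusses commuting families
and other star products. There the function of the operators is supplied in
advance by a spectral theorem. What we add is that neither commutativity nor a
spectral theorem is required. Polarization reduces the noncommuting components
of $\Phi_*$ to powers of a single element, and \eqref{eq:intro} itself
constructs the extension.

Among related works, Bordemann \cite{Bordemann} studies morphisms of star
products that are differential along a map, and their relation to quantum
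moment maps. Dherin and Mencattini \cite{DM} construct such morphisms for
cotangent lifts by stationary phase. An equivalence between two star products
on the same manifold is known to be automatically differential; see
\cite[Theorem 2.22]{GR99} and \cite[Proposition 2.2.3]{KS}.

Section 2 fixes the notation. The theorem is proved in
Sections~\ref{sec:vanish} and~\ref{sec:taylor}. The rest is supplementary:
Section~\ref{sec:prop} treats uniqueness and recovers the integral formula, and
Section 4 determines the optimal order. The Appendix recalls the definition of
a star product of Fedosov type.

\section{Preliminaries}

\subsection{Star products}

Let $M$ be a symplectic manifold. Functions are complex valued, and algebra
homomorphisms are unital and $\C[[\lambda]]$-linear. A star product is an
associative $\C[[\lambda]]$-bilinear product on $C^\infty(M)[[\lambda]]$, with
unit $1$, such that
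\begin{align*}
f*g=fg+\sum_{r\geq1}\Bigl(\frac{\lambda}{2}\Bigr)^rC_r(f,g),
\end{align*}
where the $C_r$ are bidifferential operators and
$C_1(f,g)-C_1(g,f)=2\{f,g\}$. It is $G$-invariant if the action of $G$ on $M$
induces automorphisms of $*$. The coefficient of $\lambda^0$ in an element of
$C^\infty(M)[[\lambda]]$ is called its \emph{classical part}.

\subsection{The Gutt star product}

Let $\g$ be the Lie algebra of $G$. We regard a basis $X_1,\dots,X_n$ of $\g$
as coordinates on $\g^*$, and use the multi-index notation $X^I$,
$\partial^I$, $I!$, $|I|$. Let $\U(\g_\lambda)$ be the $\lambda$-adically
complete algebra generated by $\g$ with the relations
$\xi\eta-\eta\xi=\lambda[\xi,\eta]$. Symmetrization identifies it with
$\Pol(\g^*)[[\lambda]]$, and the product obtained in this way is the Gutt star
product $*^G$. It is a series of bidifferential operators \cite{Gutt}, and is
thus defined on $C^\infty(\g^*)[[\lambda]]$.

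For $\xi\in\g$, symmetrization sends the polynomial $\xi^k$ to the $k$-th power
of $\xi$ in $\U(\g_\lambda)$. By the binomial formula, every affine function
$\ell=\xi+c$ on $\g^*$ therefore satisfies
\begin{align}\label{eq:power}
\ell^k=\ell*^G\cdots*^G\ell\qquad(k\text{ factors}).
\end{align}

\section{Differentiability of quantum moment maps}

\subsection{Definition of quantum moment maps}

\begin{defi}[\cite{Xu}]
Let $*$ be a $G$-invariant star product on $M$. A quantum moment map is an
algebra homomorphism
\begin{align*}
\Phi_*:\U(\g_\lambda)=(\Pol(\g^*)[[\lambda]],*^G)\longrightarrow
(C^\infty(M)[[\lambda]],*)
\end{align*}
such that, with $\xi f$ denoting the infinitesimal action of $\xi\in\g$ on $f$,
\begin{align}\label{eq:inner}
\Phi_*(\xi)*f-f*\Phi_*(\xi)=\lambda\,\xi f.
\end{align}
\end{defi}

Write $\Phi_*=\sum_j\lambda^j\Phi_j$ with linear maps
$\Phi_j:\Pol(\g^*)\to C^\infty(M)$. As in \cite{Hamachi}, the functions
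$J_l=\Phi_0(X_l)$ are understood to be real. They are the components of the
classical moment map $J:M\to\g^*$. Since $\Phi_0$ preserves pointwise products,
we have $\Phi_0(u)=u\circ J$, and we keep this notation for smooth $u$.

We call $\Phi_*$ \emph{differentiable} if each $\Phi_j$ is a differential
operator along $J$, that is, a finite sum of maps
$u\mapsto S\,\Phi_0(\partial^Iu)$ with $S\in C^\infty(M)$.

\subsection{Star products of functions vanishing at a point}\label{sec:vanish}

\begin{lem}\label{lem:vanish}
For each $j\geq0$ there is an integer $N_j\geq0$, depending only on $*$ and
$j$, with the following property. Let
$f_1,\dots,f_k,g\in C^\infty(M)[[\lambda]]$, and assume that the classical
parts of $f_1,\dots,f_k$ vanish at $x\in M$. If $k>N_j$, then the coefficient
of $\lambda^j$ in $f_1*\cdots*f_k*g$ vanishes at $x$. If $*$ is of Fedosov
type, one can take $N_j=2j$.
\end{lem}

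\begin{proof}
Choose an integer $d\geq0$ such that $C_r$ has order at most $dr$ in its second
argument for $1\leq r\leq j$. Write left star multiplication by $f_i$ as
$\sum_r\lambda^rL_{i,r}$. Then $L_{i,0}$ is multiplication by a function
vanishing at $x$, and $L_{i,r}$ is a differential operator of order at most
$dr$ for $r\leq j$. With $g=\sum_s\lambda^sg_s$, the coefficient in question is
the sum of the terms
\begin{align*}
L_{1,r_1}\cdots L_{k,r_k}\,g_s,\qquad r_1+\dots+r_k+s=j.
\end{align*}
In such a term at least $k-j$ of the $r_i$ are zero, and each of the
corresponding operators raises the order of vanishing at $x$ by at least one.
The other operators lower it by at most $dj$ altogether. So the term vanishes
at $x$ if $k-j>dj$, and we can take $N_j=(d+1)j$.

If $*$ is of Fedosov type, then by its definition (see the Appendix)
\begin{align*}
(f_1*\cdots*f_k*g)(x)=
\bigl(Q_x(f_1)\circ\cdots\circ Q_x(f_k)\circ Q_x(g)\bigr)\big|_{y=0}.
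\end{align*}
No $Q_x(f_i)$ has a term of degree zero, so all terms of the product have
degree at least $k$. Since $\lambda^j$ has degree $2j$, it does not occur when
$k>2j$.
\end{proof}

\subsection{Taylor expression for $\Phi_*$}\label{sec:taylor}

For $x\in M$, we apply $\Phi_j$ to the polynomial
$(X-J(x))^I=\prod_l(X_l-J_l(x))^{i_l}$ and evaluate at the same point:
\begin{align}\label{eq:S}
S_{I,j}(x)=\frac{1}{I!}\,\Phi_j\bigl((X-J(x))^I\bigr)(x)
=\sum_{K+L=I}\frac{(-J(x))^L}{K!\,L!}\,\Phi_j(X^K)(x).
\end{align}
The last expression shows that $S_{I,j}\in C^\infty(M)$.

The following is Theorem 3.3 of \cite{Hamachi}, together with the extension
statement that accompanies it. It is written there with $(-i\partial)^I$ in
place of $\partial^I$, which only multiplies $S_{I,j}$ by $i^{|I|}$.

\begin{thm}\label{thm:main}
Every quantum moment map is differentiable. More precisely,
\begin{align}\label{eq:main}
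\Phi_*(u)=\sum_{j=0}^\infty\lambda^j\sum_{|I|\leq N_j}
S_{I,j}\,\Phi_0(\partial^Iu),
\end{align}
with $N_j=2j$ if $*$ is of Fedosov type. This formula gives the unique
differentiable extension of $\Phi_*$ to $C^\infty(\g^*)[[\lambda]]$, and the
extension is an algebra homomorphism from $*^G$ to $*$.
\end{thm}

\begin{proof}
Fix $x\in M$ and let $u$ be a polynomial. We apply $\Phi_j$ to the finite sum
$u=\sum_I\frac{1}{I!}(\partial^Iu)(J(x))\,(X-J(x))^I$ and evaluate at $x$. This
gives
\begin{align*}
\Phi_j(u)(x)=\sum_IS_{I,j}(x)\,(\partial^Iu)(J(x)).
\end{align*}
Let $|I|=k>N_j$. The homogeneous polynomials of degree $k$ are spanned by
$k$-th powers of linear forms. Hence $(X-J(x))^I$ is a linear combination of
powers $\ell^k$, where $\ell$ is affine and $\ell(J(x))=0$. By
\eqref{eq:power},
\begin{align*}
\Phi_*(\ell^k)=\Phi_*(\ell)*\cdots*\Phi_*(\ell),
\end{align*}
and the classical part $\ell\circ J$ of $\Phi_*(\ell)$ vanishes at $x$.
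Lemma~\ref{lem:vanish} with $g=1$ gives $S_{I,j}(x)=0$. This proves
\eqref{eq:main} for polynomials.

The right-hand side of \eqref{eq:main} makes sense for smooth $u$, and defines
the extension by $\C[[\lambda]]$-linearity. Every finite jet at $J(x)$ is the
jet of a polynomial, so there is no other differentiable extension. Finally,
let $u,v\in C^\infty(\g^*)$. The value at $x$ of the coefficient of $\lambda^j$
in
\begin{align*}
\Phi_*(u*^Gv)-\Phi_*(u)*\Phi_*(v)
\end{align*}
depends only on the jets of $u$ and $v$ at $J(x)$ of some fixed finite order,
by \eqref{eq:main} and the chain rule. We may therefore replace $u$ and $v$ by
polynomials, for which this value is zero.
\end{proof}

\remark
The proof used neither the nondegeneracy of the Poisson bracket, nor the
invariance of $*$, nor condition \eqref{eq:inner}. It applies to every
homomorphism from $\U(\g_\lambda)$ to a star product algebra on a Poisson
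manifold for which $J$ is real. Taking $d=1$ in Lemma~\ref{lem:vanish} gives
the bound $2j$ for every star product that is natural in the sense of
\cite{GR03}, meaning that $C_r$ has order at most $r$ in each argument. If the
orders of the $C_r$ are only assumed to be locally bounded, the same proof
works with $N_j$ chosen locally on $M$.

\subsection{Properties of $\Phi_*$}\label{sec:prop}

The extension remains unique if differentiability is not required of it.

\begin{prop}
Let $\Psi:(C^\infty(\g^*)[[\lambda]],*^G)\to(C^\infty(M)[[\lambda]],*)$ be an
algebra homomorphism that agrees with $\Phi_*$ on $\Pol(\g^*)[[\lambda]]$. Then
$\Psi$ is given by \eqref{eq:main}.
\end{prop}

\begin{proof}
Fix $x\in M$, and put $e_0=\lambda$ and $e_l=X_l-J_l(x)$ for $1\leq l\leq n$.
Let $u\in C^\infty(\g^*)[[\lambda]]$. By Hadamard's lemma, its classical part
is $c+\sum_{l\geq1}e_lv_l$ with $c\in\C$ and $v_l\in C^\infty(\g^*)$. Then
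$u-c-\sum_{l\geq1}e_l*^Gv_l$ is divisible by $\lambda$, so
$u=c+\sum_{l\geq0}e_l*^Gv_l$ for some $v_0\in C^\infty(\g^*)[[\lambda]]$. We
repeat this with each $v_l$, and obtain after $k$ steps
\begin{align*}
u=p+\sum_{l_1,\dots,l_k}e_{l_1}*^G\cdots*^Ge_{l_k}*^Gv_{l_1\dots l_k},
\qquad p\in\Pol(\g^*)[[\lambda]].
\end{align*}
The classical part of each $\Psi(e_l)=\Phi_*(e_l)$ vanishes at $x$. For
$k>N_j$, Lemma~\ref{lem:vanish} shows that $\Psi(u)(x)$ and $\Phi_*(p)(x)$ have
the same coefficient of $\lambda^j$. Since $p$ does not depend on $\Psi$, there
is at most one such $\Psi$, and Theorem~\ref{thm:main} provides one.
\end{proof}

\remark
The integral representation of \cite{Hamachi} can be read off from
\eqref{eq:main}. For $\nu\in\R^n$, the Taylor series of $e^{i\nu\cdot X}$
converges locally uniformly with all its derivatives. Hence, at each order in
$\lambda$,
\begin{align*}
\exp_*\bigl(i\Phi_*(\nu\cdot X)\bigr)=\Phi_*(e^{i\nu\cdot X})
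=e^{i\nu\cdot J}\sum_j\lambda^j\sum_{|I|\leq N_j}S_{I,j}\,(i\nu)^I.
\end{align*}
For a Schwartz function $u$, Fourier inversion then gives
\begin{align*}
\Phi_*(u)=\frac{1}{(2\pi)^n}\int\hat u(\nu)\,
\exp_*\bigl(i\Phi_*(\nu\cdot X)\bigr)\,d\nu.
\end{align*}

\section{The optimal order for star products of Fedosov type}

\subsection{An improved bound}

In the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:vanish} was applied to
$k$ equal factors. In that case a different grading gives more. For one
operator and the Moyal product, the corresponding exponent is stated in a
footnote of \cite[\S4.2]{GS}.

\begin{prop}\label{prop:sharp}
If $*$ is of Fedosov type, then $S_{I,j}=0$ for $|I|>3j/2$.
\end{prop}

\begin{proof}
Let the classical part of $f$ vanish at $x$. As in the proof of
Theorem~\ref{thm:main}, it suffices to show that the monomial $\lambda^j$ does
not occur in $Q_x(f)^{\circ k}$ when $k>3j/2$.

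The part of degree one of $Q_x(f)$ is a linear form in $y$. Choose complex
linear Darboux coordinates, with $y^{2i-1}$ conjugate to $y^{2i}$, in which
this form is a multiple of $y^1$. Give $y^1$ weight $4$, $y^2$ weight $2$, the
other $y^i$ weight $3$, and $\lambda$ weight $6$. Each conjugate pair has the
same total weight as $\lambda$, so weights add under $\circ$. A monomial of
$Q_x(f)$ is either $y^1$, or at least quadratic in $y$, or divisible by
$\lambda$, so its weight is at least $4$. Thus every monomial of
$Q_x(f)^{\circ k}$ has weight at least $4k$, while $\lambda^j$ has weight
$6j<4k$.
\end{proof}

\subsection{Example}

The bound of Proposition~\ref{prop:sharp} is attained for every $j$. Take
$M=\R^2$ with $\{q,p\}=1$ and the Moyal product, which is the Fedosov product
of the flat connection. Let $H=p+q^2$, and let $G=\R$ act so that its generator
$X$ acts on functions by $\{H,\cdot\}$. The action is affine and symplectic, so
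it preserves $*$. Since $H$ is quadratic, $H*f-f*H=\lambda\{H,f\}$. Hence
$\Phi_*(X)=H+\lambda$ defines a quantum moment map, with $J=H$.

For a polynomial $v$ in one variable, the Moyal formula gives
\begin{align*}
(H+\lambda)*v(H)=(H+\lambda)\,v(H)+\frac{\lambda^2}{4}\,v''(H).
\end{align*}
The operator $T=\exp(\lambda\partial+\lambda^2\partial^3/12)$ satisfies $T1=1$
and $T(Xv)=(X+\lambda+\lambda^2\partial^2/4)\,Tv$. By induction on the degree
of the polynomial $u$, we get $\Phi_*(u)=(Tu)(H)$, that is,
\begin{align*}
\Phi_j(u)=\sum_{a+2b=j}\frac{u^{(a+3b)}(H)}{a!\,b!\,12^b}.
\end{align*}
This operator has order exactly $j+\lfloor j/2\rfloor=\lfloor 3j/2\rfloor$.

\appendix

\section{Star products of Fedosov type}

Let $y^1,\dots,y^{2m}$ be linear coordinates on $T_xM$, and let $\omega^{rs}$
be the components of the Poisson tensor at $x$. The Weyl algebra $W_x$ is
$\C[[y^1,\dots,y^{2m},\lambda]]$ with the product
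\begin{align*}
(a\circ b)(y)=\exp\Bigl(\frac{\lambda}{2}\sum_{r,s}\omega^{rs}
\frac{\partial}{\partial y^r}\frac{\partial}{\partial z^s}\Bigr)
a(y)\,b(z)\Big|_{z=y}.
\end{align*}
With $\deg y^r=1$ and $\deg\lambda=2$, degrees add under $\circ$.

Fedosov \cite{Fedosov} constructs flat connections, acting by derivations, on
the bundle of the algebras $W_x$. For such a connection, each
$f\in C^\infty(M)[[\lambda]]$ is the value at $y=0$ of exactly one flat section
$x\mapsto Q_x(f)$. A star product is \emph{of Fedosov type} if it is obtained
by transporting the fibrewise product of flat sections through this bijection.
Thus
\begin{align*}
Q_x(f*g)=Q_x(f)\circ Q_x(g),\qquad Q_x(f)|_{y=0}=f(x).
\end{align*}
These two defining identities are all that we use of the construction.

\end{document}
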